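\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\nb}{\mathsf{B}}
\newcommand{\rw}{\mathsf{RW}}
\newcommand{\mgw}{\mathsf{MGW}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sn}[1]{\lVert #1\rVert_*}
\newcommand{\step}[1]{\medskip\noindent{\it #1}\par\noindent}

\begin{document}

\title[CLT at the onset of recurrence]{Central limit theorem for biased random walk\\ at the onset of recurrence on general trees}
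\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60F17, 60K37; Secondary 60J80, 37A30, 82B41}
\keywords{Biased random walk, central limit theorem, reversing measure, unimodular tree, factor of i.i.d., self-avoiding walk.}

\begin{abstract}
On Galton--Watson trees with one or finitely many types, the distance from the root of the critically biased random walk is known to scale to reflected Brownian motion. We show that this needs neither independence nor a Markov structure. We prove the central limit theorem (CLT) on an arbitrary fixed tree, with arbitrary conductances, from two laws of large numbers for the tree. We deduce a quenched CLT for every ergodic law on trees that is stationary under passing to a child and admits a square-integrable flow. No mixing is assumed, and the flow condition is necessary and sufficient for the associated stationary walk to be diffusive. The CLT also follows for ergodic unimodular trees whose spheres have first and third moments of purely exponential growth, and for every cluster of growth rate above $q^{2/3}$ in any factor of i.i.d.\ percolation on the $(q+1)$-regular tree. Finally we prove it on the tree of self-avoiding walks in $\Z^d$, $d\ge5$. This gives the scaling limit of the length in the Berretti--Sokal algorithm at the critical fugacity.
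\end{abstract}

\maketitle

\section{Introduction}

Consider an infinite, locally finite tree $\T$ rooted at $o$. For a vertex $v$ we write $|v|$ for its distance from $o$, $v_*$ for its parent, $\partial^+v$ for its set of children and $\T^{(v)}$ for its subtree of descendants. We write $u\le v$ if $v\in\T^{(u)}$, and $D_n\equiv\{v:|v|=n\}$. The $\lambda$-biased walk $\rw_\lambda$ starts at $o$ and picks its next vertex with weight $\lambda$ for the parent and weight $1$ for each child. It is transient when $\lambda$ is below the branching number of $\T$ and recurrent when $\lambda$ is above it \cite{Ly}. This paper concerns the critical value.

On Galton--Watson trees, Peres and Zeitouni \cite{PZ} proved that the rescaled distance of the critical walk from the root converges, for almost every tree, to reflected Brownian motion. Faraud \cite{Fa} allowed random weights, and Dembo and Sun \cite{DS} allowed finitely many types under a moment of order $p>4$. In the single-type case, A\"id\'ekon and de Raph\'elis \cite{AR} reached second moments, with or without weights, and showed that the trace converges to the Brownian forest. Heavier tails lead to other scalings \cite{dR,QX}. Each of these proofs relies on the branching property, through couplings with fresh subtrees or through the branching structure of the local times.

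Dembo and Sun expressed the belief that a reversing measure and a CLT accompany the onset of recurrence in greater generality \cite[\S1.2]{DS}. Here we confirm this for trees with no branching property, including deterministic ones. For stationary trees the only hypotheses are ergodicity and one second moment, just as for random conductances on $\Z$.

We work with general conductances. Let $c(v)>0$ be the conductance of the edge $\{v_*,v\}$, put $c(o)\equiv1$, and let $\pi(v)$ be the total conductance of the edges at $v$. Let $(X_t)_{t\ge0}$ be the walk on this network with $X_0=o$. Thus $\rw_\lambda$ is the case $c(v)=\lambda^{-|v|}$. We say that \emph{the CLT holds with variance $\sigma^2$} if $(|X_{\lfloor nt\rfloor}|/(\sigma\sqrt n))_{t\ge0}$ converges in law, for the topology of locally uniform convergence, to $|B|$, where $B$ is a standard Brownian motion.

For a function $f$ on $\T$ set
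\[
Lf(v)\equiv\sum_{w\in\partial^+v}\frac{c(w)}{c(v)}f(w),\qquad
A_k\equiv\frac1k\sum_{j=0}^{k-1}L^j,\qquad
\sn f\equiv\limsup_{N\to\infty}\frac1N\sum_{|v|\le N}c(v)|f(v)|.
\]
For $\rw_\rho$, $L^j1(v)$ is the number of descendants of $v$ after $j$ generations, divided by $\rho^j$. We call $f$ \emph{uniformly integrable} if $\sn{f\I\{|f|>M\}}\to0$ as $M\to\infty$. A \emph{flow} is a function $W\ge0$ with $LW=W$ and $W(o)>0$. It determines a law $\theta$ on rays $\xi=(o=\xi_0,\xi_1,\ldots)$ and a function $S$ by
\[
\theta(\xi_{|v|}=v)=\frac{c(v)W(v)}{W(o)},\qquad S(v)\equiv\sum_{o<u\le v}W(u).
\]
The function $S$ is the harmonic coordinate of \cite{PZ}. Our hypotheses on a tree with a flow are:
\begin{enumerate}
\item[(H1)] $L1$ is uniformly integrable, and $\sn{A_k1-W}\to0$ as $k\to\infty$.
\item[(H2)] $S(\xi_n)/n$ converges in $L^1(\theta)$ to a constant $\eta\in(0,\infty)$.
\end{enumerate}
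In words, $W$ is the normalized population size below most vertices, and it obeys a law of large numbers along a typical ray. No rate of convergence is required.

\subsection{Central limit theorems}

\begin{thm}\label{t:main}
On any tree with a flow satisfying \textup{(H1)} and \textup{(H2)}, the CLT holds with variance $1/\eta$.
\end{thm}

\begin{cor}\label{c:range}
If in addition $c(v)=\rho^{-|v|}$ with $\rho>1$, then the trace $\{X_t:t\le n\}$, with the graph metric divided by $\sqrt{n/\eta}$, converges in law in the Gromov--Hausdorff topology to the real tree coded by $(|B_t|)_{t\le1}$.
\end{cor}

We turn to random trees. Let $\mu$ be a law on rooted, locally finite, possibly finite trees, taken up to isomorphism, with a weight $\alpha_v>0$ on each edge $\{v_*,v\}$. The vertices may also carry marks in a standard Borel space. Put $c(v)\equiv\prod_{o<u\le v}\alpha_u$ and $Z_n\equiv\sum_{v\in D_n}c(v)$. For a function $f$ of such trees put
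\[
Lf(\T)\equiv\sum_{v\in D_1}\alpha_vf(\T^{(v)}).
\]
This agrees with the earlier operator applied to $v\mapsto f(\T^{(v)})$. We call $\mu$ \emph{self-similar} if $\mu(Lf)=\mu(f)$ for all $f\ge0$. Stationarity of this kind goes back to Furstenberg \cite{Fu}. A self-similar $\mu$ is \emph{ergodic} if no other self-similar law has a bounded density with respect to $\mu$. An \emph{$L^2$ flow} is a function $W\in L^2(\mu)$ with $W\ge0$, $LW=W$ and $\mu(W)=1$.

In \S\ref{ss:rev} we extend a self-similar $\mu$ to a law $\hat\mu$ on trees in which $o$ has an infinite line of ancestors. Let $Y$ be the walk on such a tree, and let $h$ be the generation counted from $o$.

\begin{thm}\label{t:stat}
Let $\mu$ be self-similar.
\begin{enumerate}
\item[(a)] The probability measure $\frac12(1+Z_1)\hat\mu$ is reversing for the tree seen from $Y$. Under this measure $n^{-1}\E[h(Y_n)^2]$ converges, and the limit is positive if and only if an $L^2$ flow exists.
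\item[(b)] If $\mu$ is ergodic and has an $L^2$ flow $W$, then $\mu$-a.e.\ tree with $W>0$ satisfies \textup{(H1)} and \textup{(H2)}, and the CLT holds on it with variance $1/\mu(W^2)$.
\item[(c)] An $L^2$ flow exists whenever $\sup_n\mu(Z_n^2)<\infty$.
\end{enumerate}
\end{thm}

We prove necessity of the flow condition for the stationary walk $Y$ only, and not for the walk from the root.

The Galton--Watson CLTs with diffusive scaling cited above are special cases of part~(b). So is the multi-type CLT in random environment, which was left open in \cite{DS}. Let $\mgw^a$ be a Galton--Watson law with finitely many types and root type $a$, in which the types and weights of the children of a vertex have a joint law depending on its type. Let $A^{(\gamma)}(a,b)$ be the mean of $\sum\alpha_v^\gamma$ over the children of type $b$ of a vertex of type $a$.

\begin{cor}\label{c:mgw}
Suppose that $A^{(1)}$ is irreducible with spectral radius $1$, that $A^{(2)}$ has spectral radius less than $1$, and that $\mgw^a(Z_1^2)<\infty$ for all $a$. Then the CLT holds, with a deterministic positive variance, for $\mgw^a$-a.e.\ infinite tree.
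\end{cor}

\subsection{Unimodular trees and self-avoiding walks}

The remaining results concern trees with no self-similarity built in. In each case we verify (H1) and (H2), so Cor.~\ref{c:range} applies as well. We refer to \cite{AL} for unimodularity.

\begin{thm}\label{t:uni}
Let $(\T,o)$ be an ergodic unimodular random tree. Suppose that for some $\rho>1$,
\[
\inf_n\rho^{-n}\E|D_n|>0,\qquad\sup_n\rho^{-3n}\E|D_n|^3<\infty.
\]
Then almost surely $\rw_\rho$ satisfies the CLT with a deterministic positive variance.
\end{thm}

A \emph{factor of i.i.d.\ percolation} on the $(q+1)$-regular tree, $q\ge2$, is a random subgraph given by a measurable, automorphism-equivariant function of i.i.d.\ uniform vertex labels. Its correlations may have unbounded range. The \emph{growth rate} of a cluster is $\limsup_n|D_n|^{1/n}$, computed in the cluster.

\begin{thm}\label{t:fiid}
For every factor of i.i.d.\ percolation on the $(q+1)$-regular tree, the following holds almost surely. On each cluster with growth rate $\rho>q^{2/3}$, and for each choice of root, $\rw_\rho$ satisfies the CLT with a positive variance.
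\end{thm}

Biased walks on trees were introduced by Berretti and Sokal \cite{BS} to sample self-avoiding walks. Their tree has the finite self-avoiding walks from $0\in\Z^d$ as vertices, and the parent of a walk is obtained by deleting its last step. Their heuristic analysis treats the length as a random walk on the half-line. The rigorous results known to us are bounds on relaxation times \cite{LS,ST}. We obtain the scaling limit above four dimensions.

\begin{thm}\label{t:saw}
Let $d\ge5$ and let $\rho$ be the connective constant of $\Z^d$. On the tree of self-avoiding walks, $\rw_\rho$ satisfies the CLT with a variance in $(0,1]$.
\end{thm}

\subsection*{Outline of the paper}
\begin{itemize}
\item In \S\ref{s:fixed} we prove Thm.~\ref{t:main} and Cor.~\ref{c:range}. The coupling of \cite{PZ,DS} is replaced by an identity for edge crossings, which shows that additive functionals of $g$ and of $Lg$ nearly agree. All errors are then bounded by first moments over excursions from the root. This is why no rates are needed.
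\item In \S\ref{s:stat} we construct the reversing measure and prove Thm.~\ref{t:stat} and Cor.~\ref{c:mgw}.
\item In \S\ref{s:uni} we obtain a self-similar law from an eigenfunction of the non-backtracking operator, and prove Thms.~\ref{t:uni} and~\ref{t:fiid}.
\item In \S\ref{s:saw} we prove Thm.~\ref{t:saw}.
\end{itemize}

\subsection*{Open problems}
\begin{enumerate}
\item If an ergodic self-similar law has no $L^2$ flow, must the walk from the root be subdiffusive?
\item Is the exponent $2/3$ in Thm.~\ref{t:fiid} optimal?
\item In the setting of Thm.~\ref{t:saw}, does the path-valued process $X$ scale to the Brownian snake? For $d=2,3$, does its length scale to a Bessel process?
\end{enumerate}

\section{The CLT on a fixed tree}\label{s:fixed}

Throughout this section we assume (H1) and (H2).

\subsection{Edge counts}

Let $Z_j\equiv L^j1(o)$. The sum $\sum_{|v|\le N}c(v)A_k1(v)$ lies between $\sum_{k\le j\le N}Z_j$ and $\sum_{j\le N+k}Z_j$. Also $\sum_{v\in D_j}c(v)W(v)=W(o)$ for every $j$. Hence (H1) and (H2) give
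\begin{equation}\label{e:mass}
\frac1N\sum_{|v|\le N}c(v)\to W(o),\qquad
\frac1N\sum_{0<|v|\le N}c(v)W(v)^2=\frac{W(o)\,\theta[S(\xi_N)]}N\to\eta W(o).
\end{equation}

\begin{rmk}\label{r:onset}
Suppose $c(v)=\rho^{-|v|}$. By the first limit, $\T$ has growth rate $\rho$, and $\rw_\rho$ is recurrent by the Nash-Williams criterion. By the second, the current $cW$ has finite energy for $\rw_\lambda$ whenever $\lambda<\rho$. So $\rho$ is indeed the onset of recurrence.
\end{rmk}

Put $N\equiv\sqrt n$, fix $K\ge1$, and let $m\equiv\lceil KN\rceil$ and $R\equiv\lceil K^2N\rceil$. Let $\tau$ be the time of the $m$-th return to $o$, and let $\zeta$ be the minimum of $\tau$ and the hitting time of $D_R$. Up to time $\zeta$, $X$ agrees with the walk $\bar X$ on the finite network $\{v:|v|\le R\}$. Define
\[
\ell_t\equiv\#\{s<t:X_s=o\},\qquad
\Lambda_t(f)\equiv\sum_{s<t}f(X_{s+1})\I\{|X_{s+1}|>|X_s|\}.
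\]
During one excursion from $o$, the walk $\bar X$ steps from $v_*$ to $v$ on average $c(v)/\pi(o)$ times. Therefore, for $f\ge0$,
\begin{equation}\label{e:occ}
\E\Lambda_\zeta(f)\le\frac m{\pi(o)}\sum_{0<|v|\le R}c(v)f(v),\qquad
\limsup_{N\to\infty}\frac{\E\Lambda_\zeta(f)}{N^2}\le C_K\sn f.
\end{equation}
In the second bound $f$ does not depend on $N$. Here and below $C_K$ depends only on $K$ and on the tree with its flow. For two processes we write $U_t\approx V_t$ if $N^{-2}\max_{t\le\zeta}|U_t-V_t|\to0$ in probability as $N\to\infty$. Since $t=2\Lambda_t(1)-|X_t|$, we have
\begin{equation}\label{e:time}
t\approx2\Lambda_t(1),\qquad\E\zeta=O(N^2).
\end{equation}

Given a function $g$, let $\Delta^g_s\equiv g(X_{s+1})$ if step $s$ leads to a child, and $\Delta^g_s\equiv-Lg(X_s)$ if it leads to the parent. By the definition of $L$, the conditional mean of $\Delta_s^g$ given the past is $\I\{X_s=o\}Lg(o)/\pi(o)$. By time $t$, the edge $\{v_*,v\}$ has been crossed equally often in both directions, unless $v\le X_t$, in which case there is one extra outward crossing. This gives our basic identity
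\begin{equation}\label{e:id}
\Lambda_t(g)-\Lambda_t(Lg)=\sum_{s<t}\Delta^g_s-\sum_{o<u\le X_t}Lg(u).
\end{equation}
Taking $g=W$ shows that
\begin{equation}\label{e:M}
M_t\equiv S(X_t)-b\ell_t,\qquad b\equiv W(o)/\pi(o),
\end{equation}
is a martingale. As $\ell_\zeta\le m$, Doob's inequality for the submartingale $S(X_{t\wedge\zeta})$ gives
\begin{equation}\label{e:maxS}
\P\Big(\max_{t\le\zeta}S(X_t)\ge xN\Big)\le C_K/x.
\end{equation}

\subsection{Laws of large numbers for the walk}

\begin{lem}\label{l:clock}
$2\Lambda_t(W)\approx t$.
\end{lem}

\begin{proof}
Write $f^{>J}\equiv|f|\I\{|f|>J\}$. A function is uniformly integrable exactly when it is a $\sn\cdot$-limit of bounded functions. Since $\sn{Lf}\le\sn f$ and $|Lf|\le J\,L1+L(f^{>J})$, the operator $L$ preserves uniform integrability. So every $L^j1$ is uniformly integrable.

We claim that $\Lambda_t(g)\approx\Lambda_t(Lg)$ for uniformly integrable $g$. Let $r\equiv g^{>J}+(Lg)^{>J}$, and consider the right side of \eqref{e:id} for $t\le\zeta$. The last sum is at most $JR+\Lambda_\zeta(r)$ in absolute value. The conditional means of the $\Delta_s^g$ add up to $O(N)$. Split $\Delta^g_s$ according to whether $|\Delta^g_s|\le J$, and center both parts. By \eqref{e:time} and Doob's inequality, the maximum of the first martingale has mean $O(JN)$. The maximum of the second has mean at most $2\E\Lambda_\zeta(r)$. Thus by \eqref{e:occ},
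\[
\limsup_{N\to\infty}N^{-2}\,\E\max_{t\le\zeta}|\Lambda_t(g)-\Lambda_t(Lg)|\le C_K\sn r,
\]
and letting $J\to\infty$ proves the claim.

It follows that $\Lambda_t(1)\approx\Lambda_t(A_k1)$ for each $k$. Now apply \eqref{e:occ} to $|A_k1-W|$, let $k\to\infty$, and use \eqref{e:time}.
\end{proof}

For $\ep>0$ define the exceptional set
\[
\cE\equiv\cE(\ep,N)\equiv\Big\{v:\max_{u\le v}\big|S(u)-\eta|u|\big|>\ep N\Big\}.
\]

\begin{lem}\label{l:exc}
For each $\ep>0$, $\E\Lambda_\zeta((W+W^2)\I_\cE)=o(N^2)$. Moreover $\E\max_{t\le\zeta}W(X_t)=o(N)$.
\end{lem}

\begin{proof}
Since $j\mapsto S(\xi_j)$ is monotone, (H2) implies $\theta(\xi_R\in\cE)\to0$. It also implies that the variables $S(\xi_R)/N$ are uniformly integrable under $\theta$. The set $\cE$ contains all descendants of its elements, so
\[
\sum_{0<|v|\le R}c(v)(W+W^2)(v)\I_\cE(v)\le W(o)\,\theta\big[R+S(\xi_R);\,\xi_R\in\cE\big]=o(N).
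\]
The first claim now follows from \eqref{e:occ}. For large $N$, every $v$ with $W(v)>3\ep N$ lies in $\cE$. Hence $\max_{t\le\zeta}W(X_t)\le3\ep N+\Lambda_\zeta(W^2\I_\cE)/(3\ep N)$, which gives the second claim.
\end{proof}

\begin{lem}\label{l:qv}
$\Lambda_t(W^2)\approx\eta\Lambda_t(W)$.
\end{lem}

\begin{proof}
Let $\psi(v)$ be the point of $[-\ep N,\ep N]$ nearest to $S(v)-\eta|v|$, and let $g(v)\equiv W(v)\psi(v_*)$ for $v\ne o$. Then $Lg=W\psi$, so
\[
(Lg-g)(v)=W(v)\,[\psi(v)-\psi(v_*)].
\]
Off $\cE$ this equals $W^2-\eta W$. On $\cE$ it is at most $W^2+\eta W$ in absolute value. By Lem.~\ref{l:exc}, $\Lambda_t(Lg-g)\approx\Lambda_t(W^2-\eta W)$.

We bound $\Lambda_t(Lg-g)$ by \eqref{e:id}. Since $Lg(o)=0$, the first sum there is a martingale. By \eqref{e:mass} and \eqref{e:occ}, its second moment at time $\zeta$ is at most $2\ep^2N^2\E\Lambda_\zeta(W^2)\le C_K\ep^2N^4$. The second sum is at most $\ep NS(X_t)$ in absolute value. By Doob's inequality and \eqref{e:maxS}, the probability that $\max_{t\le\zeta}|\Lambda_t(Lg-g)|$ exceeds $\sqrt\ep N^2$ is at most $C_K\sqrt\ep$. Let $\ep\to0$.
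\end{proof}

\subsection{Martingale CLT}

\begin{ppn}\label{p:mart}
For each $t_0<\infty$,
\begin{equation}\label{e:zeta}
\lim_{K\to\infty}\limsup_{N\to\infty}\P(\zeta\le t_0N^2)=0.
\end{equation}
The processes $(S(X_{\lfloor N^2t\rfloor})/N)_{t\ge0}$ converge in law to $\sqrt\eta\,|B|$.
\end{ppn}

\begin{proof}
Up to time $\zeta$, the increments of $M$ and of $S(X)$ differ only at the at most $m$ steps taken from $o$, where both are bounded. So the sum of the squared increments of $M$ satisfies
\[
[M]_t\approx2\Lambda_t(W^2)-\sum_{o<u\le X_t}W(u)^2.
\]
The last sum is at most $S(X_t)\max_{s\le\zeta}W(X_s)$, which is $\approx0$ by \eqref{e:maxS} and Lem.~\ref{l:exc}. Lems.~\ref{l:clock} and~\ref{l:qv} then give $[M]_t\approx\eta t$.

Let $\tilde M$ agree with $M$ up to time $\zeta$ and continue with independent symmetric steps $\pm\sqrt\eta$. Its largest jump has mean $o(N)$ by Lem.~\ref{l:exc}. By the martingale CLT \cite[Thm.~7.1.4(a)]{EK}, $\tilde M_{\lfloor N^2t\rfloor}/N$ converges in law to $\sqrt\eta\,B$, for each fixed $K$.

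The test function $|v|/R$ shows that the effective conductance between $o$ and $D_R$ is at most $R^{-2}\sum_{|v|\le R}c(v)$. By \eqref{e:mass}, the probability of hitting $D_R$ before time $\tau$ is therefore at most $C/K$, with $C$ independent of $K$. If $D_R$ is not hit, then $\zeta=\tau$ and $\tilde M_\zeta=-bm$. Hence
\[
\limsup_{N\to\infty}\P(\zeta\le t_0N^2)\le C/K+\P\Big(\min_{t\le t_0}\sqrt\eta\,B_t\le-bK\Big),
\]
which proves \eqref{e:zeta}. It follows that $M_{\lfloor N^2t\rfloor}/N$ also converges to $\sqrt\eta\,B$.

Finally, $S\ge0$ gives $b\ell_t\ge-\min_{s\le t}M_s$. Looking at the last visit to $o$ before time $t$ gives $b\ell_t\le b-\min_{s\le t}M_s$. So $S(X_t)$ is within $b$ of $M_t-\min_{s\le t}M_s$, and L\'evy's theorem completes the proof.
\end{proof}

\subsection{Tightness and conclusion}

We use the forward--backward decomposition of Lyons and Zheng \cite{LZ}. Let $(Y_s)_{0\le s\le k}$ be a stationary reversible walk. Let $G$ be an antisymmetric function of a step, with conditional mean $d(y)$ from $y$. Put $\mathcal M_t\equiv\sum_{s<t}[G(Y_s,Y_{s+1})-d(Y_s)]$, and let $\mathcal M^*$ be the same martingale for the reversed path. Then
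\begin{equation}\label{e:LZ}
2\sum_{s<t}G(Y_s,Y_{s+1})=\mathcal M_t-(\mathcal M^*_k-\mathcal M^*_{k-t})+d(Y_0)-d(Y_t),\qquad t\le k.
\end{equation}

\begin{lem}\label{l:tight}
For all $\ep>0$ and $t_0<\infty$,
\[
\lim_{\delta\to0}\limsup_{N\to\infty}\P\Big(\max_{s\le t\le t_0N^2,\ t-s\le\delta N^2}\big||X_t|-|X_s|\big|>\ep N\Big)=0.
\]
\end{lem}

\begin{proof}
Let $k\equiv\lceil\delta N^2\rceil$ with $\delta<1$. Extend $\bar X$ to negative times by an independent copy. Call a time $r$ \emph{bad} if $|\bar X|$ oscillates by more than $\ep N$ on $[r-2k,r]$. Apply \eqref{e:LZ} with $G(u,v)=|v|-|u|$, together with the maximal Azuma--Hoeffding inequality. This shows that under the stationary law of $\bar X$, a given time is bad with probability at most $4e^{-\kappa\ep^2/\delta}$. Here $\kappa>0$ is an absolute constant and $N$ is large.

Return to $\bar X_0=o$. The excursions of the two-sided walk are i.i.d.\ with mean length $2\sum_{0<|v|\le R}c(v)/\pi(o)$. By the cycle formula for the stationary law, the expected number of bad times during the $m$ excursions following time $0$ is at most $C_KN^2e^{-\kappa\ep^2/\delta}$.

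Suppose that $\zeta>(t_0+1)N^2$ and that the event in the lemma occurs for some pair $s\le t$. Then all times in $[t,t+k]$ are bad and precede $\zeta$. By Markov's inequality, this has probability at most $C_K\delta^{-1}e^{-\kappa\ep^2/\delta}$. Let $\delta\to0$, and then let $K\to\infty$ using \eqref{e:zeta}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{t:main}]
Fix $\ep,\delta>0$. By Lems.~\ref{l:clock} and~\ref{l:exc}, $2\Lambda_t(W\I_{\cE^c})\approx t$. So with probability tending to one, every subinterval of $[0,\zeta]$ of length $\delta N^2$ contains a time $s$ with $X_s\notin\cE$. At such a time $|S(X_s)-\eta|X_s||\le\ep N$. The oscillations of $S(X)$ and $|X|$ over intervals of this length are controlled by Propn.~\ref{p:mart} and Lem.~\ref{l:tight}. Letting $\delta\to0$, $\ep\to0$ and $K\to\infty$, we find that
\[
N^{-1}\max_{t\le t_0N^2}\big|S(X_t)-\eta|X_t|\big|\to0\quad\text{in probability}.
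\]
The theorem now follows from Propn.~\ref{p:mart}.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{c:range}]
Let $s\le t\le n$. The vertex of $X_{[s,t]}$ nearest to the root is a common ancestor of $X_s$ and $X_t$. Suppose it lies $j$ or more generations before their most recent common ancestor. Consider the last visit to it before time $t$, at time $r$ say. Starting from $X_r$, the walk advances $j$ generations along the path towards $X_s$ before returning to $X_r$. For fixed $s\le r$, this has conditional probability at most $\rho^{1-j}$ given the past. A union bound over $(s,r)$ shows that, with probability tending to one,
\[
\operatorname{dist}(X_s,X_t)=|X_s|+|X_t|-2\min_{s\le r\le t}|X_r|+O(\log n)
\]
uniformly in $s\le t\le n$. Realize the convergence in Thm.~\ref{t:main} almost surely. Then the correspondence between $X_{\lfloor nt\rfloor}$ and the point coded by $t$ has distortion tending to zero in probability.
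\end{proof}

\begin{rmk}\label{r:cts}
The sum $\sum_{s<t}c(X_s)/\pi(X_s)$ is, apart from visits to $o$, the compensator of the number of steps towards the root. It is therefore asymptotic to $t/2$ in probability. So the CLT transfers to walks with exponential or geometric holding times of mean $\beta c(v)/\pi(v)$, the variance being multiplied by $2/\beta$. This covers the continuous-time walk of \cite{DS}, with $\beta=1/\rho$. It also covers the Berretti--Sokal chain with its rejected moves, with $\beta=1+2d/\rho$.
\end{rmk}

\section{Reversing measure and quenched CLT for self-similar laws}\label{s:stat}

Let $\mu$ be self-similar. Then $L$ is a positive contraction of $L^1(\mu)$. Also, almost surely no subtree $\T^{(v)}$ belongs to a given $\mu$-null set, so identities valid $\mu$-a.e.\ hold at all vertices at once.

\subsection{The reversing measure}\label{ss:rev}

The formula $F\mapsto\mu[\sum_{v\in D_n}c(v)F(\T,v)]$ defines a probability law on trees with a distinguished vertex $v\in D_n$. By self-similarity, passing to the subtree of the ancestor of $v$ in $D_1$ maps the $(n+1)$-st of these laws to the $n$-th. Kolmogorov's theorem then gives a law $\hat\mu$ on trees with a distinguished vertex, renamed $o$, that has an infinite line of ancestors. Under $\hat\mu$ the subtree $\T^{(o)}$ has law $\mu$. For non-negative functions $F$ of the tree and of one of its edges,
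\begin{equation}\label{e:mt}
\hat\mu\Big[\sum_{w\in\partial^+o}\alpha_wF(o,w)\Big]=\hat\mu[F(o_*,o)].
\end{equation}
The walk $Y$ starts at $o$, and moves to the parent with weight $1$ and to a child $w$ with weight $\alpha_w$. For multi-type Galton--Watson trees this recovers the construction of \cite[\S2]{DS}.

\begin{proof}[Proof of Thm.~\ref{t:stat}~\textup{(a)}]
Under $\frac12(1+Z_1)\hat\mu$, the two sides of \eqref{e:mt}, divided by $2$, describe the edge crossed by a first step to a child and to the parent respectively. Their equality is reversibility.

For the variance we follow \cite{KV,DFGW}. Regard $g\in L^2(\hat\mu)$ as a function of the vertices by re-rooting. Let $I_n(g)$ be the sum over the first $n$ steps of $g(v)$ for a step from $v_*$ to $v$, and of $-g(v)$ for a step from $v$ to $v_*$. Thus $h(Y_n)=I_n(1)$. By \eqref{e:LZ}, $\|I_n(g)\|_2\le(\sqrt n+1)\|g\|_2$.

Decompose $1=g+g'$, where $g'$ lies in the closure of the space of gradients $f(o)-f(o_*)$ of bounded functions, and $g$ is orthogonal to that space. For a gradient $I_n$ telescopes, so $\|I_n(g')\|_2=o(\sqrt n)$. By \eqref{e:mt}, orthogonality to gradients is equivalent to $Lg=g$. So $I_n(g)$ is a martingale with stationary increments, and $n^{-1}\E[h(Y_n)^2]\to\hat\mu(g^2)$.

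An $L^2$ flow is orthogonal to gradients but not to $1$, so its existence forces $g\ne0$. Conversely, suppose $g\ne0$. Let $g_n$ be the conditional expectation of $g$ given the subtree of the $n$-th ancestor of $o$, with $o$ distinguished. Then $L^ng_n$ is a function of $\T^{(o)}$, and $\|g-L^ng_n\|_1\le\|g-g_n\|_1\to0$. So $g$ is a function of $\T^{(o)}$. Finally $|g|\le L|g|$, and both sides have the same integral. Hence $|g|/\mu(|g|)$ is an $L^2$ flow.
\end{proof}

\subsection{The quenched CLT}

We use the Chacon--Ornstein theorem \cite{CO}: if $L$ is a positive contraction of $L^1$, $f,g\in L^1$ and $g\ge0$, then $\sum_{j<n}L^jf/\sum_{j<n}L^jg$ converges a.e.\ on the set where the denominator is eventually positive.

\begin{proof}[Proof of Thm.~\ref{t:stat}~\textup{(b)} and \textup{(c)}]
(b) Suppose a bounded function $\phi$ annihilates the range of $I-L$. After adding a constant to $\phi$ and normalizing, $\phi\mu$ is a self-similar law. So $\phi$ is constant. By the Hahn--Banach theorem, the range of $I-L$ is dense among the integrable functions of mean zero. Applying this to $f-\mu(f)W$, and then the Chacon--Ornstein theorem with $g=W$, we obtain
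\begin{equation}\label{e:erg}
A_nf\to\mu(f)W\quad\text{in $L^1(\mu)$, and a.e.\ on $\{W>0\}$},\qquad f\in L^1(\mu).
\end{equation}
In particular, on a.e.\ tree with $W>0$, the function $v\mapsto f(\T^{(v)})$ has $\sn\cdot$-seminorm $\mu(|f|)W(\T)$. Taking $f=Z_1\I\{Z_1>M\}$ and $f=A_k1-W$, and using \eqref{e:erg} again, gives (H1) for the flow $v\mapsto W(\T^{(v)})$.

Now sample $\T$ from $W\mu$ and $\xi$ from $\theta$. Then $(\T^{(\xi_j)})_{j\ge0}$ is a stationary Markov chain with transition operator $f\mapsto L(Wf)/W$. By \eqref{e:erg} its bounded harmonic functions are constant, so it is ergodic. By Birkhoff's theorem, for a.e.\ tree with $W>0$ we have $S(\xi_n)/n\to\mu(W^2)$ $\theta$-a.s. The means converge as well, because
\[
\theta[S(\xi_n)]/n=A_nL(W^2)(\T)/W(\T)\to\mu(W^2)
\]
by \eqref{e:erg}. Scheff\'e's lemma gives (H2) with $\eta=\mu(W^2)$, and Thm.~\ref{t:main} applies.

(c) The functions $A_n1$ are bounded in $L^2(\mu)$ and have mean $1$. Also $\|(I-L)A_n1\|_1\le2/n$. So any weak limit point is an $L^2$ flow.
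\end{proof}

\begin{proof}[Proof of Cor.~\ref{c:mgw}]
Let $(g_a)$ and $(e_a)$ be the positive left and right eigenvectors of $A^{(1)}$, with $\sum_ag_a=\sum_ag_ae_a=1$. The law $\mu\equiv\sum_ag_a\mgw^a$ is self-similar, and $\epsilon_n\equiv\mu[\sum_{v\in D_n}c(v)^2]$ decays exponentially. Write $\chi_v$ for the type of $v$. The increments of the martingale $\sum_{v\in D_n}c(v)e_{\chi_v}$ have variance $O(\epsilon_n)$, so its limit $W$ is an $L^2$ flow. On $\{D_n\ne\emptyset\}$, the conditional probability of $W>0$ given the first $n$ levels is bounded below. By L\'evy's zero--one law, $W>0$ a.s.\ on survival.

It remains to check ergodicity. Let $\mu'\le C\mu$ be self-similar, let $f$ be bounded, and put $\bar f(\T)\equiv\mgw^{\chi_o}(f)$. Conditioning on the first $n$ levels gives $\|L^n(f-\bar f)\|_{L^2(\mu)}^2=O(\epsilon_n)$. Hence $\mu'(f-\bar f)=\mu'(L^n(f-\bar f))\to0$. So $\mu'$ is a mixture of the laws $\mgw^a$. Its weights form a left eigenvector of $A^{(1)}$ for the eigenvalue $1$, and thus $\mu'=\mu$.
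\end{proof}

\section{Unimodular trees and factors of i.i.d.}\label{s:uni}

\subsection{Eigenfunctions of the non-backtracking operator}

For a directed edge $e$, let $\bar e$ be its reversal. Write $e\to e'$ if $e'\ne\bar e$ and $e'$ starts where $e$ ends. Put $\nb f(e)\equiv\sum_{e':e\to e'}f(e')$ and $\bar f(e)\equiv f(\bar e)$. Given a unimodular tree of finite positive mean degree, let $\nu$ be its law when biased by the degree of the root and rooted at a uniform outgoing edge. Then $\nu$ is invariant under reversal, and the mass transport principle gives
\begin{equation}\label{e:adj}
\nu[\bar g\,\nb f]=\nu[f\,\overline{\nb g}],\qquad f,g\ge0.
\end{equation}

\begin{ppn}\label{p:uni}
Consider an ergodic unimodular tree of finite positive mean degree, with marks $W(e)\ge0$ on its directed edges. Suppose that $\nb W=\rho W$ for some $\rho>1$, that $\nu[W]<\infty$, and that $0<\nu[W^2\bar W]<\infty$. Then almost surely, for every choice of root, $\rw_\rho$ satisfies \textup{(H1)} and \textup{(H2)} with
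\[
\eta=\nu[W]\,\nu[W^2\bar W]\big/\nu[W\bar W]^2.
\]
\end{ppn}

\begin{proof}
Let $\T_e$ be the subtree lying ahead of $e$, rooted at the end of $e$, with all weights equal to $1/\rho$. Mark each of its vertices with the isomorphism class of the whole marked tree rooted at the edge entering that vertex. Functions of $\T_e$ are then the same as functions of the edge-rooted tree, and $L=\nb/\rho$. By \eqref{e:adj}, the law $\mu\equiv\bar W\nu/\nu[W]$ is self-similar. The function $W/\mu(W)$ is an $L^2$ flow, whose second moment is the stated $\eta$.

\step{Step 1: the core.}
Call $e$ a \emph{core} edge if $W(e)W(\bar e)>0$. By ergodicity, core edges exist almost surely. If $e\to e'$ and $W(e')>0$, then $W(e)>0$. So $W>0$ on every edge pointing towards a core edge. It follows that the core is a subtree, and that $W=0$ on the edges outside it that point away from it.

Consider the backward chain on edges with $\bar W>0$, which moves from $e'$ to $e$ with probability $\I\{e\to e'\}W(\bar e)/(\rho W(\bar e'))$. From outside the core it moves straight to the core. On the core it has the finite stationary measure $W\bar W\nu$, by \eqref{e:adj}. If all core vertices had degree at most two in the core, then $W$ would be divided by $\rho$ at each step of this stationary chain, which is impossible. So the core has a vertex $x$ of degree at least three.

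\step{Step 2: ergodicity of $\mu$.}
Let $\phi$ be bounded with $\phi\mu$ self-similar. By the mass transport principle, $\phi$ is harmonic for the backward chain. A bounded harmonic function is constant along a stationary chain, so $\phi(e)=\phi(e')$ whenever $e\to e'$ in the core. These equalities link all directed core edges at $x$, since there are at least three in each direction. They also link every other directed core edge to one of these. So $\phi$ is constant on the core, and hence on all edges with $\bar W>0$. The value does not depend on the root, so it is deterministic by ergodicity.

\step{Step 3: change of root.}
By Thm.~\ref{t:stat}~(b), for every core edge $e$ both $\T_e$ and $\T_{\bar e}$ satisfy (H1) and (H2), with the flow $W/\mu(W)$ and the same $\eta$. Root the tree at any vertex $o$. Give each $v\ne o$ the value of $W/\mu(W)$ on the edge from $v_*$ to $v$, and extend to $o$ by the flow equation. The value at $o$ is positive by Step~1. For large $r$, each of the finitely many trees $\T^{(v)}$, $v\in D_r$, is a subtree of descendants in $\T_e$ or $\T_{\bar e}$. The conditions in (H1) pass to such subtrees, and (H2) passes to those of positive flow. Both hypotheses then pass to the whole tree.
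\end{proof}

\begin{proof}[Proof of Thm.~\ref{t:uni}]
Let $L\equiv\nb/\rho$. By assumption the functions $L^n1$ are bounded in $L^3(\nu)$, and their means are bounded below. Let $W$ be a weak limit point of $A_n1$ in $L^3(\nu)$, so that $W\ge0$ and $\nu[W]>0$. For bounded $g$ we have $\nb g\in L^3(\nu)$. Using \eqref{e:adj} to pass to the limit in $\nu[\bar g\,(L-I)A_n1]\to0$, we get $\nb W=\rho W$. By \eqref{e:adj} again, $\nu[\bar WA_n1]=\nu[W]$ for all $n$, so $\nu[W\bar W]=\nu[W]>0$. Finally $\nu[W^2\bar W]\le\nu[W^3]<\infty$. Apply Propn.~\ref{p:uni} and Thm.~\ref{t:main}.
\end{proof}

\subsection{Factors of i.i.d.}

In this subsection the edges are those of the $(q+1)$-regular tree, and all functions of vertices or edges are equivariant functions of the labels. Norms and $\nu$ refer to the law of the labels, with the function evaluated at a fixed vertex or edge. Let $\Sigma_kF(x)$ be the sum of $F$ over the sphere of radius $k$ around $x$. We use the following known fact \cite{LN,BSV}: on square-integrable vertex functions of mean zero, $\Sigma_1$ has norm at most $2\sqrt q$.

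Let $\chi$ be the indicator of the open edges of a factor of i.i.d.\ percolation. We now write $\nb f(e)\equiv\chi(e)\sum_{e\to e'}f(e')$.

\begin{lem}\label{l:LY}
There is a constant $C=C(q)$ such that for all $f\ge0$ and $n\ge1$,
\[
\|\nb^nf\|_3\le Cq^n\|f\|_1+Cnq^{2n/3}\|f\|_3.
\]
\end{lem}

\begin{proof}
For $k\ge1$ we have $\Sigma_k=q^{k/2}(U_k-q^{-1}U_{k-2})(\Sigma_1/(2\sqrt q))$, where $U_k$ is the Chebyshev polynomial of the second kind and $U_{-1}=0$. Since $|U_k|\le k+1$ on $[-1,1]$, the operator $F\mapsto\Sigma_k(F-\nu[F])$ has norm at most $2(k+1)q^{k/2}$ on $L^2$. It has norm at most $4q^k$ on $L^\infty$. By the Riesz--Thorin theorem, its norm on $L^3$ is at most $C(k+1)q^{2k/3}$. Now let $F(x)$ be the sum of $f$ over the edges leaving $x$. Then $\nb^nf(e)$ is at most the value of $\Sigma_{n-1}F$ at the end of $e$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{t:fiid}]
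Keep only the clusters of growth rate above $q^{2/3}$ for which the conclusion fails. This is again a factor of i.i.d.\ percolation. We suppose that it is not a.s.\ empty, and let $\chi$ and $\nb$ refer to it. Let $\rho\equiv\limsup_n\|\nb^n\chi\|_1^{1/n}$ and $L\equiv\nb/\rho$. By the Borel--Cantelli lemma no cluster has growth rate above $\rho$, so $\rho>q^{2/3}$. By Lem.~\ref{l:LY} we can fix $n_0$ such that
\begin{equation}\label{e:LY}
\|L^{n_0}f\|_3\le C\|f\|_1+\tfrac14\|f\|_3,\qquad f\ge0.
\end{equation}

\step{Step 1: an eigenfunction in $L^3$.}
We use slowly varying weights, in the manner of Patterson \cite{Pa}. Let $\ep\in(0,1)$ satisfy $e^{\ep n_0}\le2$. Choose $k$ so large that $e^{-\ep k/2}\le\ep$, and such that $\|L^k\chi\|_1\ge e^{-\ep k/2}$. Put
\[
w_n\equiv e^{-\ep|n-k|},\qquad f\equiv\sum_{n\ge0}w_nL^n\chi.
\]
The series converges in $L^1$, and $w_0\le\ep\|f\|_1$. Consecutive weights differ by a factor $e^{\pm\ep}$, so
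\[
\|Lf-f\|_1\le(e^\ep-1+\ep)\|f\|_1.
\]
Each partial sum $f'$ is bounded and satisfies $f'\le Cw_0+2L^{n_0}f'$, with $C$ independent of $\ep$. Then \eqref{e:LY} gives $\|f'\|_3\le C\|f\|_1+\frac12\|f'\|_3$, whence $\|f\|_3\le C\|f\|_1$. Let $W$ be a weak limit point of $f/\|f\|_1$ in $L^3$ as $\ep\to0$. Then $W\ge0$, $\nu[W]=1$ and $\nb W=\rho W$. In particular $W$ vanishes on closed edges.

\step{Step 2: the core is not empty.}
Suppose that $W\bar W=0$ a.s. If $e$ had two successors $e'\ne e''$ with $W>0$, then $\bar e'\to e''$ would give $W(\bar e')>0$, a contradiction. So the sum defining $\nb W(e)$ has at most one non-zero term, and $\rho^2W(e)^2\le\sum_{e\to e'}W(e')^2$. Taking expectations gives $\rho^2\le q$, which is false. Hence $0<\nu[W^2\bar W]\le\nu[W^3]<\infty$.

\step{Step 3: conclusion.}
The cluster of a fixed vertex, marked by $W$, is unimodular. Decompose its law into ergodic components \cite[\S4]{AL}. By Step~2, a set of components of positive measure satisfies the hypotheses of Propn.~\ref{p:uni}. Their clusters have growth rate $\rho$ by Rmk.~\ref{r:onset}, and $\rw_\rho$ satisfies the CLT on them from every root. This contradicts the choice of the clusters that were kept.
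\end{proof}

\section{The tree of self-avoiding walks}\label{s:saw}

Let $\cS_n$ be the set of $n$-step self-avoiding walks from $0\in\Z^d$. Let $s_n\equiv|\cS_n|$, let $s_n(x)$ count the walks in $\cS_n$ ending at $x$, and put $G(x)\equiv\sum_ns_n(x)\rho^{-n}$. We use two known results for $d\ge5$.
\begin{enumerate}
\item[(S1)] $s_n\rho^{-n}\to a\in(0,\infty)$, and $\sum_xG(x)^2<\infty$ (Hara and Slade \cite{HS}).
\item[(S2)] For each $r$, the law of the first $r$ steps of a uniform element of $\cS_n$ converges as $n\to\infty$ (Lawler \cite{La} in high dimensions; see \cite[\S6.7]{MS} for $d\ge5$).
\end{enumerate}
The limits in (S2) define the law $\theta$ of the infinite self-avoiding walk.

We identify walks with their sequences of steps, and write concatenation as juxtaposition. Let $v^{[r]}$ denote the last $r$ steps of $v$, and $v_{[r]}$ the first $r$. Take $c(v)=\rho^{-|v|}$. Then $L^k1(v)$ is $\rho^{-k}$ times the number of $\omega\in\cS_k$ for which $v\omega$ is self-avoiding. By (S1) and (S2) the limit $W(v)\equiv\lim_kL^k1(v)$ exists. It is a flow with $W\le W(o)=a$, and its law on rays is $\theta$.

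\begin{lem}\label{l:loc}
Fix $\gamma\in\cS_n$, $n\ge0$. There are numbers $\ep_r(\gamma)\to0$ as $r\to\infty$ with the following property. For all $j,k\ge r$, at most $\ep_r(\gamma)\rho^{j+k}$ pairs $(v,\omega)\in\cS_j\times\cS_k$ are such that $v^{[r]}\gamma\omega_{[r]}$ is self-avoiding but $v\gamma\omega$ is not.
\end{lem}

\begin{proof}
Let $C\equiv\sup_is_i\rho^{-i}$ and $G_r(x)\equiv\sum_{i>r}s_i(x)\rho^{-i}$, so that $\|G_r\|_{\ell^2}\to0$. For a pair as in the lemma, either $\gamma\omega$ meets $v$ more than $r$ steps before its end, or $v\gamma$ meets $\omega$ more than $r$ steps after its start. By symmetry it suffices to treat the first case. Place the end of $v$ at $0$, and let $y$ be the end of $\gamma$. Cutting $v$ and $\omega$ at the common point $x$, we bound the number of pairs by
\[
C^2\rho^{j+k}\sum_xG_r(x)\big[\I\{x\in\gamma\}+G(x-y)\big]\le C^2\rho^{j+k}\|G_r\|_{\ell^2}\big(\sqrt{n+1}+\|G\|_{\ell^2}\big).\qedhere
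\]
\end{proof}

The next lemma is a weak form of the pattern theorem of Markering \cite{Ma}. We include a short proof.

\begin{lem}\label{l:pattern}
Let $F$ be a function of $r$ consecutive steps. Then $n^{-1}\sum_{r\le j\le n}F(\xi_j^{[r]})$ converges in $L^1(\theta)$ to a constant.
\end{lem}

\begin{proof}
Let $\theta^-$ be the law of the time reversal of the infinite walk. It describes the last steps of a long uniform walk. Take a uniform element of $\cS_{j+n+k}$ and view it from time $j$. Let $k\to\infty$ and then $j\to\infty$. We have $s_js_k/s_{j+n+k}\to a\rho^{-n}$, and by Lem.~\ref{l:loc} the avoidance constraint can be imposed locally up to a uniformly small error. Hence the law $\theta$, viewed from time $j$, converges weakly to a law $Q$ on two-sided walks, which satisfies
\begin{equation}\label{e:gibbs}
Q\big(\text{steps $1,\ldots,n$ form }\gamma,\ (p,f)\in A\big)=a\rho^{-n}(\theta^-\otimes\theta)\big((p,f)\in A,\ p\gamma f\text{ self-avoiding}\big).
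\end{equation}
Here $\gamma\in\cS_n$, $p$ and $f$ are the steps before and after $\gamma$, and $A$ is any measurable set. As a limit of shifts, $Q$ is stationary. So the forward and backward averages of $F$ converge $Q$-a.s.\ to the same limit $F_\infty$.

Suppose $F_\infty$ is not constant. Choose $z$ such that $\{F_\infty<z\}$ and $\{F_\infty>z\}$ both have positive probability. Let $\Gamma$ and $\Gamma'$ be independent samples of $Q$, conditioned on these two events respectively. By \eqref{e:gibbs} with $n=0$ and the bound $W\le a$, a $Q$-distributed walk visits $y$ with probability at most $2aG(y)$. So $\Gamma$ meets $\Gamma'+x$ with probability at most $C\sum_yG(y)G(y-x)$, which is less than $1$ for large $x$. When the two are disjoint, join them by a shortest lattice path, which meets them only at its ends.

There are countably many choices for this path and for the times of its ends. So there are fixed $i$, $j$ and $\gamma$ such that $p\gamma f$ is self-avoiding with positive probability, where $p$ is the past of $\Gamma$ at time $i$ and $f$ is the future of $\Gamma'$ at time $j$. The law of $(p,f)$ is absolutely continuous with respect to $\theta^-\otimes\theta$. By \eqref{e:gibbs}, with positive $Q$-probability the backward average of $F$ is less than $z$ and the forward average is greater than $z$. This contradiction shows that $F_\infty=Q(F)$.

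Finally, split the sum in the lemma into blocks of $k$ terms. Since the shifts of $\theta$ converge to $Q$, the limit superior of the $L^1(\theta)$ distance of the average from $Q(F)$ is at most the $L^1(Q)$ distance for one block. The latter tends to zero as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{t:saw}]
Apply Lem.~\ref{l:loc} with $\gamma$ empty, and write $\ep_r$ for the resulting bound. For $j,k\ge r$,
\begin{equation}\label{e:loc}
\sum_{v\in\cS_j}\rho^{-j}\big|L^k1(v^{[r]})-L^k1(v)\big|\le\ep_r,\qquad
\sum_{v\in\cS_j}\rho^{-j}\big|W(v^{[r]})-W(v)\big|\le\ep_r,
\end{equation}
where the second bound follows from the first as $k\to\infty$. Hence
\[
\sn{L^k1-W}\le2\ep_r+a\max_{u\in\cS_r}|L^k1(u)-W(u)|.
\]
Letting $k\to\infty$ and then $r\to\infty$ gives $\sn{L^k1-W}\to0$. Since $L1$ is bounded, (H1) follows.

As $\theta(\xi_j=v)\le\rho^{-j}$, \eqref{e:loc} also gives $\theta[|W(\xi_j)-W(\xi_j^{[r]})|]\le\ep_r$ for all $j\ge r$. By Lem.~\ref{l:pattern}, the averages of $W(\xi_j^{[r]})$ converge in $L^1(\theta)$ to a constant $\eta_r$. These constants form a Cauchy sequence, and $S(\xi_n)/n$ converges in $L^1(\theta)$ to their limit $\eta$. By the Cauchy--Schwarz inequality,
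\[
\theta[W(\xi_j)]=a^{-1}\sum_{v\in\cS_j}\rho^{-j}W(v)^2\ge\frac a{s_j\rho^{-j}}\to1,
\]
so $\eta\ge1$. Thus (H2) holds, and Thm.~\ref{t:main} completes the proof.
\end{proof}

\end{document}
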